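\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

\title{Exact universality of ground states and correlators in critical quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the ground states of critical quantum spin chains that are quadratic in Fermi operators, allowing any unit cell and assuming no further symmetry. Two such states are mapped exactly onto one another by a finite-time evolution with almost local interactions if and only if they have the same central charge $c$. Their Fermi momenta may be different and incommensurate. If the evolution must conserve particle number, the density is the only additional invariant. Every such state is therefore a locally dressed copy of $2c$ critical Ising chains. From this we obtain the asymptotics of $p$-point spin and string correlators, for every even $p$ and arbitrary local operators at the ends of the strings. They are given by a universal Coulomb gas sum of order $n^{-pc/4}$, in which the couplings enter only through one amplitude for each operator.
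\end{abstract}

Quantum spin chains with very different couplings can behave in the same way at a critical point. This is usually established by computing an exponent for each chain and observing that the answers agree. One can ask for more: a local change of variables which carries one ground state exactly into the other, and so accounts for the agreement of many quantities at once. In this paper we construct such a change of variables for chains that are quadratic in Fermi operators \cite{lsm}.

For these chains the standard route to universality is through Toeplitz determinants. Hutchinson, Keating and Mezzadri \cite{hkm} applied the generalised Fisher--Hartwig theorem \cite{dik} to isotropic, translation invariant chains with $2R$ Fermi points, and found two-point spin and string correlators decaying like $n^{-R/2}$; see also \cite{hj}. Jones and Verresen \cite{jv} extended this to a family of string operators in time-reversal invariant chains with one site per cell, provided that the zeros of the dispersion relation have odd order. Larger cells or broken time reversal lead to matrix symbols whose jumps lie on the boundary of the range treated in \cite{bev}. Correlators of more than two spins lead to minors supported on several intervals. For integrable chains their asymptotics have been derived by formal summation of form factor expansions \cite{kkmt}.

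A second line of work concerns the classification of states. Ground states joined by a gapped path of Hamiltonians are related by a local evolution \cite{cgw,bmns}, and this relation makes sense for gapless states as well \cite{ksy}. Verresen, Jones and Pollmann \cite{vjp} classified critical, time-reversal invariant quadratic Hamiltonians up to continuous deformation, but in the absence of a gap a deformation does not supply a local map between ground states. Entanglement renormalisation gives approximate maps which coarse-grain a Fermi sea \cite{hae,wpp}, and Evans \cite{evans} has recently found an exponentially local conjugacy between two particular critical Ising states. We know of no earlier classification of gapless ground states in this class up to exact local equivalence.

We give such a classification here. Section~\ref{sec:chains} describes the chains and the notion of equivalence. In Section~\ref{sec:equiv} we prove that the central charge is a complete invariant, and determine what changes when particle number is conserved. The main step is a way of moving a single Fermi point by an arbitrary amount. In Section~\ref{sec:corr} we transfer correlators to a stack of critical Ising chains, where they are Cauchy determinants. This extends the exponent of \cite{hkm} to every periodic quadratic chain and any even number of points, without using a Fisher--Hartwig theorem.

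\section{Periodic quadratic spin chains}
\label{sec:chains}

Each site $x\in\mathbb Z$ carries Pauli matrices $\sigma^1_x,\sigma^2_x,\sigma^3_x$. The Jordan--Wigner transformation gives Majorana and Fermi operators
\[
\gamma_{2x}=\Big(\prod_{y<x}\sigma^3_y\Big)\sigma^1_x,\qquad
\gamma_{2x+1}=\Big(\prod_{y<x}\sigma^3_y\Big)\sigma^2_x,\qquad
b_x=\tfrac12(\gamma_{2x}+i\gamma_{2x+1}),
\]
with $\{\gamma_j,\gamma_{j'}\}=2\delta_{jj'}$ and $\sigma^3_x=-i\gamma_{2x}\gamma_{2x+1}$. The infinite strings cancel in every even polynomial. By a \emph{chain} we mean a Hamiltonian
\begin{equation}
\mathcal H=\frac i4\sum_{j,j'}h_{jj'}\gamma_j\gamma_{j'},
\label{ham}
\end{equation}
where $h$ is real and antisymmetric, decays exponentially away from the diagonal, and is invariant under translation by $\ell$ sites for some $\ell$.

Choose a cell of $L$ sites, with $L$ a multiple of $\ell$. A periodic matrix $M$ with $2L\times2L$ blocks $M_{y,y'}$ has the symbol $M(\theta)=\sum_yM_{0,y}e^{iy\theta}$. Its entries are real when $M(-\theta)=\overline{M(\theta)}$, and we then call the symbol real. We assume that $\det h(\theta)\not\equiv0$. The ground state $\omega$ is determined by Wick's theorem and
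\begin{equation}
\omega(\gamma_j\gamma_{j'})=\delta_{jj'}+\Gamma_{jj'},\qquad \Gamma=\sgn(ih).
\end{equation}

By Rellich's theorem \cite{kato}, the eigenvalues and orthonormal eigenvectors of the analytic Hermitian family $ih(\theta)$ can be chosen analytic near every point. Let $\nu_+(\theta)$ be the number of these bands which change sign from negative to positive at $\theta$, and $\nu_-(\theta)$ the number which change in the other direction. These crossings are the Fermi points. Reality of $h$ gives $\nu_\pm(-\theta)=\nu_\pm(\theta)$, and periodicity in $\theta$ gives
\begin{equation}
\sum_\theta\nu_+(\theta)=\sum_\theta\nu_-(\theta)=:m=:2c.
\end{equation}
Enlarging the cell by a factor $s$ moves a crossing from $\theta$ to $s\theta$, so $m$ does not depend on $L$. We call the chain \emph{critical} if $m\geq1$, and we call $c$ its central charge, as is usual when the zeros are simple. Zeros of any order are allowed. For the isotropic chains of \cite{hkm}, $c=R$.

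A chain conserves particle number if, up to a constant, $\mathcal H=\sum J_{xy}b_x^\dagger b_y$. Then $ih$ is equivalent to $J\oplus(-\overline J)$ by an on-site change of basis, and each band $\epsilon(\theta)$ of $J$ gives the two bands $\epsilon(\theta)$ and $-\epsilon(-\theta)$. We write $\rho$ for the mean of $\omega(b_x^\dagger b_x)$ over a cell.

An \emph{almost local evolution} is generated, for $0\leq t\leq1$, by self-adjoint even operators $\Phi_t(I)$ supported on finite intervals $I$, which are piecewise continuous in $t$ and satisfy
\begin{equation}
\|\Phi_t(I)\|\leq C_K|I|^{-K}\quad\text{for every }K.
\label{almost}
\end{equation}
Even operators on an interval are the same in the spin and Fermi languages. The dynamics of $\sum_{I\subset\Lambda}\Phi_t(I)$ converges in norm on local observables as $\Lambda\to\mathbb Z$, and at $t=1$ defines an automorphism $\alpha$ \cite{nsy}. We write $\omega\sim\omega'$ if $\omega'=\omega\circ\alpha$ for some such $\alpha$. This is an equivalence relation.

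The evolutions that we construct are quadratic. Call a matrix $k$ rapidly decaying if $|k_{jj'}|\leq C_K(1+|j-j'|)^{-K}$ for every $K$. Products and exponentials of such matrices are again rapidly decaying, and so is any periodic matrix with a smooth symbol. Let $\mathcal G$ be the group of finite products of matrices $e^k$, with $k$ real, antisymmetric and rapidly decaying. Evolution for unit time under $\mathcal K=\frac i4\sum k_{jj'}\gamma_j\gamma_{j'}$ sends $\gamma_j$ to $\sum_{j'}(e^k)_{jj'}\gamma_{j'}$. Hence every $O\in\mathcal G$ defines an almost local evolution, which replaces $\Gamma$ by $O\Gamma O^T$.

\section{Equivalence of critical ground states}
\label{sec:equiv}

\begin{theorem}
\label{thm:equiv}
Let $\omega$ and $\omega'$ be the ground states of two critical chains.
\begin{itemize}
\item[(a)] We have $\omega\sim\omega'$ if and only if $c=c'$. In that case $\Gamma'=O\Gamma O^T$ for some $O\in\mathcal G$.
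\item[(b)] If both chains conserve particle number, then their ground states are related by an almost local evolution whose terms conserve particle number if and only if $c=c'$ and $\rho=\rho'$.
\end{itemize}
\end{theorem}

We construct the evolutions first, and prove in Section~\ref{sec:inv} that the conditions are necessary.

\subsection{Chains with the same Fermi points}

\begin{lemma}
\label{lem:conj}
If two chains have the same functions $\nu_\pm$ for a cell of $L$ sites, then $\Gamma'(\theta)=U(\theta)\Gamma(\theta)U(\theta)^*$ for a smooth, real, unitary symbol $U$.
\end{lemma}

\begin{proof}
The number $d(\theta)$ of positive eigenvalues of $\Gamma(\theta)$ has jumps $\nu_+-\nu_-$ and satisfies $d(\theta)+d(-\theta)=2L$. It is therefore the same for both chains. Near any point $\theta_0$,
\[
\Gamma(\theta_0+t)=E_1(t)-E_2(t)+\sgn(t)\big(E_3(t)-E_4(t)\big),\qquad t\neq0.
\]
Here the $E_i$ are the analytic projections onto the bands which stay positive, stay negative, cross upwards and cross downwards. Their ranks are fixed by $d$ and $\nu_\pm$, and so equal those of the corresponding projections $E_i'$. Choose a unitary $U_0$ with $U_0E_i(0)=E_i'(0)U_0$ for all $i$, and put
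\[
Y(t)=\sum_iE_i'(t)U_0E_i(t).
\]
Then $Y(0)=U_0$ and $YE_i=E_i'Y$. Thus $Y(Y^*Y)^{-1/2}$ is a smooth unitary solution near $\theta_0$.

If $\theta_0$ is $0$ or $\pi$, reality of $h$ gives $\overline{E_1(t)}=E_2(-t)$, and $\overline{E_i(t)}=E_i(-t)$ for $i=3,4$. We can then take $U_0$ real. To do so, use real orthonormal bases in the ranges of $E_3(0)$ and $E_4(0)$, any orthonormal basis in the range of $E_1(0)$, and its conjugate in the range of $E_2(0)$, and likewise for the $E_i'(0)$. With this choice $Y(-t)=\overline{Y(t)}$.

Cover $[0,\pi]$ by finitely many intervals carrying such solutions, so that only consecutive intervals overlap and no overlap contains $0$, $\pi$ or a zero of $\det h\det h'$. On an overlap two solutions differ by a unitary commuting with $\Gamma(\theta)$. In a smooth eigenbasis this is a path in the connected group $U(d)\times U(2L-d)$. We can therefore interpolate smoothly from one solution to the next through solutions. This defines $U$ on $[0,\pi]$, and $U(-\theta)=\overline{U(\theta)}$ extends it smoothly to the circle.
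\end{proof}

The winding number of $\det U$ is the usual index of a one-dimensional local unitary \cite{kitaev}. The next lemma shows that it is the only obstruction to generating $U$ by an evolution.

\begin{lemma}
\label{lem:wind}
If $U$ is a smooth, real, unitary symbol and $\det U$ has winding number zero, then $U\in\mathcal G$.
\end{lemma}

\begin{proof}
By reality, $\arg\det U$ has total increment zero on $[0,\pi]$. Hence the orthogonal matrices $U(0)$ and $U(\pi)$ have the same determinant. The constant symbol $\mathrm{diag}(-1,1,\dots,1)$ belongs to $\mathcal G$, since it rotates through $\pi$ the plane spanned by the first Majorana operators of cells $2y$ and $2y+1$, for every $y$. We may thus assume that $U(0),U(\pi)\in SO(2L)$.

As $SO(2L)$ is connected, the path $U|_{[0,\pi]}$ can be deformed, keeping its ends in $SO(2L)$, to a loop based at the identity. Its determinant does not wind, so this loop is contractible in $U(2L)$. Extending by conjugation gives a homotopy from $U$ to $1$ through continuous real unitary symbols.

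Take finitely many closely spaced points on the homotopy. Make the intermediate ones smooth by convolving with an even kernel and taking the unitary part, which preserves reality. This expresses $U$ as a finite product of smooth real unitary symbols within distance $1$ of the identity. Their principal logarithms are smooth, real and anti-Hermitian, as required.
\end{proof}

\subsection{Chains with different Fermi points}
\label{sec:move}

Multiplication by a smooth symbol cannot move the jumps of $\Gamma$. To move them we use an exactly solvable block. Let $b_j$, $j\in\mathbb Z$, now denote the modes on a sublattice containing two sites of each cell, and for $0<\kappa<\pi$ define
\begin{equation}
X(\eta,\kappa)=\sum_j\Big(\cos\kappa\;b_j^\dagger b_j-\tfrac12e^{-i\eta}b_j^\dagger b_{j+1}-\tfrac12e^{i\eta}b_{j+1}^\dagger b_j\Big).
\end{equation}
Its hopping matrix has the band $\cos\kappa-\cos(\phi-\eta)$, and the cell momentum is $2\phi$. The band crosses zero upwards at cell momentum $2(\eta+\kappa)$ and downwards at $2(\eta-\kappa)$. We can place these crossings at any given $\theta$ and $\theta'$ by taking
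\begin{equation}
0<\kappa\leq\frac\pi2,\qquad4\kappa\equiv\theta-\theta'\pmod{2\pi},\qquad\eta=\frac\theta2-\kappa.
\label{block}
\end{equation}
The gauge transformation $b_j\mapsto e^{i\delta j}b_j$ changes $\eta$ by any desired amount. It rotates the two Majorana operators on each site, and reducing the angles modulo $2\pi$ shows that it belongs to $\mathcal G$.

For $L\geq m$ let $\mathcal I_{m,L}$ be the following reference chain, with ground state $\omega_{m,L}$. Each of the first $m$ sites of the cell, together with its translates, carries a separate critical Ising chain $\frac i2\sum_j\gamma_j\gamma_{j+1}$. Each remaining site has the Hamiltonian $-\frac12\sigma^3$. The Fermi points of all these building blocks are listed in Table~\ref{tab:blocks} in the Appendix.

Now let $\mathcal H$ be critical, and let $L\geq m$ be a multiple of $2\ell$. The momenta of the $\ell$-site cell which fold to $\pi$ occur in pairs $\pm\phi$ with $\phi\neq0,\pi$, so $\nu_\pm(\pi)$ are even. With $u=\lfloor m/2\rfloor$, the upward crossings can therefore be listed as $\pm\theta_1,\dots,\pm\theta_u$ and the downward ones as $\pm\theta_1',\dots,\pm\theta_u'$. If $m$ is odd, each list has one further entry $0$. Choose $(\eta_s,\kappa_s)$ from $(\theta_s,\theta_s')$ by \eqref{block}, and consider the sequence
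\begin{equation}
\begin{aligned}
\mathcal H\;&\approx\;\bigoplus_{s=1}^uX(\eta_s,\kappa_s)\;\to\;\bigoplus_{s=1}^uX(0,\kappa_s)\\
&\approx\;\bigoplus_{s=1}^uX\big(\kappa_s-\tfrac\pi2,\tfrac\pi2\big)\;\to\;\bigoplus_{s=1}^uX\big(\tfrac\pi2,\tfrac\pi2\big)\;\approx\;\mathcal I_{m,L}.
\end{aligned}
\label{sequence}
\end{equation}
Each direct sum is completed by one Ising chain if $m$ is odd, and by $L-m$ decoupled sites per cell.

The two arrows are gauge transformations. Each sign $\approx$ joins two chains with the same $\nu_\pm$. For the first this holds by construction. For the second, both $X(0,\kappa)$ and $X(\kappa-\frac\pi2,\frac\pi2)$ have upward and downward crossings at $\pm2\kappa$. For the third, $X(\frac\pi2,\frac\pi2)$ has $\nu_\pm(0)=2$, as do two Ising chains. The middle step is the essential one. It uses the symmetry $\theta\mapsto-\theta$ to pair the crossings differently, so that the second gauge transformation can remove what the first could not.

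Lemma~\ref{lem:conj} now gives $\Gamma_{m,L}=O\Gamma O^T$, where $O$ is a product of two elements of $\mathcal G$ and three periodic matrices with smooth symbols. It remains to remove their winding numbers. Let $\Sigma$ shift the Majorana operators of the first Ising chain of $\mathcal I_{m,L}$ by one step and fix all the others; this is where we need $m\geq1$. Then $\Sigma$ commutes with $\Gamma_{m,L}$, the determinant of its symbol has winding number $\pm1$, and $\Sigma\mathcal G\Sigma^{-1}=\mathcal G$. By Lemma~\ref{lem:wind} each periodic factor is a power of $\Sigma$ times an element of $\mathcal G$. Hence $O=\Sigma^NO'$ for some integer $N$ and some $O'\in\mathcal G$, and
\begin{equation}
\Gamma_{m,L}=O'\Gamma O'^T.
\label{normal}
\end{equation}
Two chains with the same $m$ admit a common $L$, so this proves sufficiency in Theorem~\ref{thm:equiv}(a).

\subsection{Conserved particle number}

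We now work with the $L\times L$ symbol $\sgn J(\theta)$, which determines the ground state. The bands of $J$ have $c$ upward crossings $\theta_s$ and $c$ downward crossings $\theta_s'$. The number of negative eigenvalues of $J(\theta)$ is not constant and has mean $L\rho$. Therefore $0<\rho<1$ and
\begin{equation}
\sum_{s=1}^c(\theta_s-\theta_s')\equiv2\pi L\rho\pmod{2\pi}.
\label{luttinger}
\end{equation}

Suppose first that two chains have the same crossings and the same $\rho$. They then have equally many negative eigenvalues at almost every $\theta$. The proof of Lemma~\ref{lem:conj}, carried round the whole circle with no reality condition, gives a smooth unitary $U$ conjugating $\sgn J$ to $\sgn J'$. Let $v(\theta)$ be a smooth unit eigenvector of $\sgn J$ on a short arc free of zeros of $\det J$, and let $f$ rise smoothly from $0$ to $2\pi$ inside that arc. The symbol $1+(e^{if}-1)vv^*$ commutes with $\sgn J$ and its determinant winds once. Multiplying $U$ by a power of it, we make $U$ contractible. As in Lemma~\ref{lem:wind}, $U$ is then a product of exponentials of smooth anti-Hermitian symbols, and these generate evolutions which conserve particle number.

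Next, pair the upward crossings with the downward ones in any way, and represent each pair by a block \eqref{block}. A block holds $2\kappa/\pi\in(0,1]$ particles per cell. By \eqref{luttinger}, $L\rho-\sum_s2\kappa_s/\pi$ is an integer, and for large $L$ it lies between $0$ and $L-2c$. Fill this many of the remaining sites in each cell and leave the others empty. The resulting chain has the same crossings and density as the original, so the two are equivalent. A gauge transformation on one block conserves particle number and moves both of its crossings by the same arbitrary amount.

We may thus move any upward crossing together with any downward one. For $s\geq2$, use the pairs $(\theta_1,\theta_s')$ and $(\theta_s,\theta_1')$ to bring $\theta_s'$ and $\theta_s$ to $0$. Then use $(\theta_1,\theta_1')$ to bring $\theta_1'$ to $0$. Now \eqref{luttinger} forces $\theta_1\equiv2\pi L\rho$. The final crossings depend only on $c$, $\rho$ and $L$, which proves sufficiency in Theorem~\ref{thm:equiv}(b).

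\subsection{Invariance of $c$ and $\rho$}
\label{sec:inv}

Let $\mathcal S_I(\omega)$ be the entropy of the reduced state on an interval $I$. We use the small incremental entangling theorem \cite{sie}. It concerns a pure state of a finite system divided into two parts, and a Hamiltonian $H$ acting on a subsystem of each part, of dimensions $d_1$ and $d_2$. The rate of change of the entanglement entropy is linear in $H$, and is at most $C\|H\|\log\min(d_1,d_2)$ with $C$ an absolute constant.

Following \cite{sie}, apply this to a purification of $\omega$ restricted to a large interval $\Lambda\supset I$. Only terms $\Phi_t(I')$ which cross an end of $I$ contribute. There are at most $2|I'|$ of each length, and each contributes at most $C\|\Phi_t(I')\|\,|I'|\log2$. By \eqref{almost} the total is bounded independently of $I$ and $\Lambda$. Letting $\Lambda\to\mathbb Z$ gives
\begin{equation}
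\sup_I|\mathcal S_I(\omega\circ\alpha)-\mathcal S_I(\omega)|<\infty.
\label{entropy}
\end{equation}

If $\omega\sim\omega'$, then \eqref{normal} gives $\omega_{m,L}\sim\omega_{m',L}$ for a common $L$. On $n$ cells these states have entropies $m\mathcal S(n)$ and $m'\mathcal S(n)$, where $\mathcal S(n)$ is the entropy of $n$ sites of one Ising chain. Let $\Gamma_n$ be the corresponding $2n\times2n$ block of the Ising covariance \eqref{isingcov}. The binary entropy satisfies $H_2(z)\geq4z(1-z)\log2$, and $\Gamma^2=1$, so
\[
\mathcal S(n)=\tfrac12\tr H_2\Big(\frac{1+\Gamma_n}2\Big)\geq\frac{\log2}2\tr(1-\Gamma_n^2)
=\frac{\log2}2\sum_{j\in[0,2n)}\;\sum_{j'\notin[0,2n)}|\Gamma_{jj'}|^2.
\]
The last sum diverges as $n\to\infty$. Hence \eqref{entropy} forces $m=m'$.

If the terms conserve particle number, the expected number of particles in $I$ also changes only through terms crossing its ends, each at a rate at most $2|I'|\,\|\Phi_t(I')\|$. The change is bounded uniformly in $I$, so $\rho=\rho'$. This completes the proof of Theorem~\ref{thm:equiv}.

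\medskip
Two special cases illustrate the result. The XX chain has $c=1$ in every field below saturation, so all these ground states are equivalent, although by part (b) an evolution between different fields cannot conserve particle number. Also $\omega_{1,1}\sim\omega_{1,2}$. Thus the critical Ising state can be turned exactly into a copy of itself on the even sites, with the odd sites polarised. This is an exact, almost local form of the coarse-graining step approximated in \cite{hae,wpp}.

\section{Correlators}
\label{sec:corr}

Put $P_{x,y}=\prod_{x\leq z<y}\sigma^3_z$. Let $p$ be even, let $A_1,\dots,A_p$ be polynomials in the $\gamma_j$, and let $A(x)$ be the translate of $A$ by $x\in\ell\mathbb Z$ sites. For $x_1<\dots<x_p$ we consider
\begin{equation}
\mathcal C(x_1,\dots,x_p)=\omega\Big(\prod_{a=1,3,\dots,p-1}A_a(x_a)\,P_{x_a,x_{a+1}}\,A_{a+1}(x_{a+1})\Big).
\label{corr}
\end{equation}
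The choices $A_a=1$, $\gamma_0$ and $\gamma_1$ give the correlators of $\sigma^3$ strings, of $\sigma^1$ and of $\sigma^2$ respectively. Odd $A_a$ give the correlators of all local spin operators which are odd under $\prod_z\sigma^3_z$.

For vectors $\beta_a=(\beta_a^1,\dots,\beta_a^m)$ with half-odd-integer entries, define the sign
\begin{equation}
\chi(\beta_1,\dots,\beta_p)=\prod_{a<b}\prod_{r>s}(-1)^{\pi_a^r\pi_b^s},\qquad\pi_a^r=\tfrac12+(-1)^a\beta_a^r.
\label{sign}
\end{equation}

\begin{theorem}
\label{thm:corr}
Let $\mathcal H$ be critical, with $m=2c$. There are trigonometric polynomials $F_a(\beta;x)$ in $x$, indexed by $\beta\in\{\pm\frac12\}^m$ and depending only on $\mathcal H$, $A_a$ and the parity of $a$, with the following property. For fixed $\lambda$, uniformly for $n\leq x_{a+1}-x_a\leq\lambda n$,
\begin{equation}
\begin{aligned}
\mathcal C(x_1,\dots,x_p)={}&\sum_{\beta_1+\dots+\beta_p=0}\chi(\beta_1,\dots,\beta_p)\prod_{a}F_a(\beta_a;x_a)\prod_{a<b}(x_b-x_a)^{\beta_a\cdot\beta_b}\\
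&+O\big(n^{-pc/4-1}\big).
\end{aligned}
\label{main}
\end{equation}
Each product over $a<b$ is of order $n^{-pc/4}$. Moreover, there are odd monomials $A_1,A_2$, and also even ones, for which
\begin{equation}
\limsup_{n\to\infty}n^{c/2}|\mathcal C(0,n)|>0.
\label{sharp}
\end{equation}
\end{theorem}

By Theorem~\ref{thm:equiv}, $\omega=\omega_{m,m}\circ\alpha$ with $\alpha$ given by an element of $\mathcal G$. We show that $\alpha$ changes a string only near its ends, and then compute in the reference state.

\subsection{The image of a string}

For a finite set $S\subset\mathbb Z$ let $\gamma_S$ be the product of the $\gamma_j$, $j\in S$, in increasing order. For $V=\sum_Sv_S\gamma_S$ define
\[
w_x(S)=\prod_{j\in S}(2+|j-2x|),\qquad\|V\|_{K,x}=\sum_S|v_S|\,w_x(S)^K.
\]
These norms are submultiplicative, are preserved by taking adjoints, and dominate the operator norm. A bounded change of $x$ is compensated by an increase of $K$. Let $\mathcal B$ be the algebra on which they are all finite. We call a family $V_x$ \emph{localised} if $\sup_x\|V_x\|_{K,x}<\infty$ for every $K$.

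\begin{lemma}
\label{lem:string}
Let $\alpha$ be given by $O\in\mathcal G$. For every $K$ there is $K'$ such that $\|\alpha(V)\|_{K,x}\leq\|V\|_{K',x}$ for all $V$ and $x$. There is also a localised family of even unitaries $U_x$ such that
\begin{equation}
\alpha(P_{x,y})=U_xP_{x,y}U_y^*\qquad(x<y).
\label{dress}
\end{equation}
\end{lemma}

\begin{proof}
Rapid decay of $O$ gives
\[
\|\alpha(\gamma_j)\|_{K,x}\leq C_K(2+|j-2x|)^K\leq(2+|j-2x|)^{K'}
\]
once $2^{K'-K}\geq C_K$. The first claim follows by submultiplicativity. It shows that \eqref{dress} is preserved under composition, so we may take $O=e^k$.

Let $\alpha_t$ be the evolution generated by $\mathcal K$. Let $D_x$ be $2i$ times the sum of those terms of $\mathcal K$ which join a site $z<x$ to a site $z'\geq x$. The family $D_x$ is anti-Hermitian and localised. A term of $\mathcal K$ anticommutes with $P_{x,y}$ if it crosses exactly one end of the string, and commutes with it otherwise. Hence
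\[
i[\mathcal K,P_{x,y}]=D_xP_{x,y}-P_{x,y}D_y.
\]
Define $U_x(t)$ by $\dot U_x=\alpha_t(D_x)U_x$ and $U_x(0)=1$. Then $\alpha_t(P_{x,y})$ and $U_x(t)P_{x,y}U_y(t)^*$ solve the same linear equation with the same initial value. The Dyson series gives $\|U_x(1)\|_{K,x}\leq\exp\int_0^1\|\alpha_t(D_x)\|_{K,x}\,dt$, which is bounded in $x$.
\end{proof}

Consequently $\mathcal C=\omega_{m,m}(V_1P_{x_1,x_2}V_2\cdots V_{p-1}P_{x_{p-1},x_p}V_p)$ exactly, where
\begin{equation}
V_a=\alpha(A_a(x_a))\,U_{x_a}\quad(a\text{ odd}),\qquad V_a=U_{x_a}^*\,\alpha(A_a(x_a))\quad(a\text{ even}).
\label{dressed}
\end{equation}

\subsection{Strings in the reference chain}

\begin{lemma}
\label{lem:ope}
There are linear maps $f_x^\pm:\mathcal B\to\mathbb C^{2^m}$, with components indexed by $\beta\in\{\pm\frac12\}^m$, and constants $C,K$ such that:
\begin{itemize}
\item[(i)] $|f_x^\pm(V)|\leq C\|V\|_{K,x}$, and $f_x^\pm$ has a right inverse whose values on each fixed vector form a localised family;
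\item[(ii)] $\omega_{m,m}(V_1P_{x_1,x_2}V_2\cdots V_p)$ is given by the sum in \eqref{main}, with $F_a=f^+_{x_a}(V_a)$ for odd $a$ and $F_a=f^-_{x_a}(V_a)$ for even $a$, up to an error at most $Cn^{-pc/4-1}\prod_a\|V_a\|_{K,x_a}$.
\end{itemize}
The maps do not depend on $p$ or $\lambda$.
\end{lemma}

\begin{proof}
Put $y_a=\lfloor x_a/m\rfloor$ and absorb the short string $P_{my_a,x_a}$ into $V_a$. Replacing $x_a$ by $my_a$ changes each product over $a<b$ by a factor $1+O(1/n)$, so we may assume $x_a=my_a$. Write $\gamma_j^r$ for the Majorana operators of the $r$th Ising chain, with $j=2y,2y+1$ in cell $y$. In view of the form of the norms, it is enough to treat monomials
\[
V_a=\gamma^1_{S_a^1}\cdots\gamma^m_{S_a^m}.
\]
Let $w_a$ be the weight of $V_a$ about $x_a$, and let $w=\prod_aw_a$.

We first define the amplitudes. Let $T_a^r$ be the symmetric difference of $S_a^r$ with $[2y_a,\infty)$ for odd $a$, and with $(-\infty,2y_a)$ for even $a$. Let $q^{r,a}$ be the charges \eqref{charges} at the edges of $T_a^r$, and put $\beta_a^r=\frac12\sum_jq_j^{r,a}$. For empty $S_a^r$ we have $\beta_a^r=(-1)^{a-1}/2$, and adding an element changes $\beta_a^r$ by $\pm1$. Thus $|S_a^r|\equiv\pi_a^r$ modulo $2$.

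For each $r$ there are at most $2|S_a^r|+1\leq2w_a$ nonzero charges, all within distance $w_a$ of $2y_a$. By \eqref{self},
\begin{equation}
Z_a:=\exp\Big(\frac12\sum_r\sum_{j,j'}q_j^{r,a}q_{j'}^{r,a}G(j-j')\Big)\leq(Cw_a^3)^{|\beta_a|^2/2}.
\label{zbound}
\end{equation}
The normalised monomials $\hat\gamma_T=e^{-i\pi|T|/4}\gamma_T$ multiply under concatenation of ordered sets, and $\sigma_x^3=\hat\gamma_{\{2x,2x+1\}}$. Cut the string attached to $V_a$ at a distant cell boundary. In chain $r$, the product of $\gamma^r_{S_a^r}$ with this piece of string is $\hat\gamma$ of the truncated set $T_a^r$, times a phase which does not depend on the position of the cut. Let $\xi_a$ be the product of these phases over $r$.

If all entries of $\beta_a$ are $\pm\frac12$, let $f^\pm_{x_a}(V_a)$ have the single nonzero component $(m/2)^{m/8}\xi_aZ_a$, at $\beta_a$. Otherwise let it be zero. The bound in (i) follows from \eqref{zbound}. The $2^m$ choices $S_a^r\in\{\emptyset,\{2y_a\}\}$ give every $\beta\in\{\pm\frac12\}^m$ once, with nonzero amplitudes whose moduli do not depend on $y_a$. They provide the right inverse.

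For (ii), the expectation has modulus at most $1$ and the proposed sum is bounded by a power of $w$. The estimate is therefore immediate, for large $K$, if $n$ is bounded or $w>n^{1/4}$. Assume that $n$ is large and $w\leq n^{1/4}$, so that the clusters of charges are well separated.

Sorting the factors by chain produces the sign \eqref{sign}, because the strings are even in each chain. The state factorises over the chains, and we apply \eqref{gas} to each. The expectation vanishes unless $\sum_a\beta_a=0$, and in that case it equals
\[
\chi\prod_a\xi_aZ_a\;\exp\Big(\sum_r\sum_{a<b}\sum_{j,j'}q_j^{r,a}q_{j'}^{r,b}G(j-j')\Big).
\]
By \eqref{gasym}, each $G(j-j')$ here is $\frac14\log(2(y_b-y_a))+O(w/n)$, and the sum has $O(w)$ nonzero terms. The expectation is thus
\begin{equation}
\chi\prod_a\xi_aZ_a\prod_{a<b}\Big(\frac{2(x_b-x_a)}m\Big)^{\beta_a\cdot\beta_b}\big(1+O(w^2/n)\big).
\label{term}
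\end{equation}

Put $\Delta=\frac12\sum_a|\beta_a|^2$. Neutrality gives $\sum_{a<b}\beta_a\cdot\beta_b=-\Delta$, and also $\sum_{a<b}|\beta_a\cdot\beta_b|\leq(p-1)\Delta$. With \eqref{zbound}, this bounds \eqref{term} by $C(Cw^3/n)^\Delta$. If every $\beta_a^r$ is $\pm\frac12$, then $\Delta=pm/8=pc/4$, and \eqref{term} is the proposed term with an error $O(w^{3\Delta+2}n^{-\Delta-1})$. Otherwise $\Delta\geq pc/4+1$. Since $Cw^3/n\leq1$ for large $n$, the whole of \eqref{term} is then at most $C(Cw^3/n)^{pc/4+1}$. Both bounds have the required form.
\end{proof}

\subsection{The amplitudes}

For $A\in\mathcal B$ and $x\in\ell\mathbb Z$ put
\[
F_x^+A=f_x^+\big(\alpha(A(x))U_x\big),\qquad F_x^-A=f_x^-\big(U_x^*\alpha(A(x))\big).
\]
Lemmas~\ref{lem:string} and \ref{lem:ope} and equation \eqref{dressed} prove \eqref{main} with these amplitudes. The maps $F_x^\pm$ are continuous, uniformly in $x$. Since $U_x$ and $\alpha$ can be inverted with the same bounds, they have right inverses $Q_x^\pm$ which are bounded in every norm $\|\cdot\|_{K,0}$, uniformly in $x$. It remains to find their dependence on $x$ and to prove \eqref{sharp}.

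Introduce the nondegenerate bilinear form $B(v,v')=\sum_\beta\chi(\beta,-\beta)v(\beta)v'(-\beta)$. The case $p=2$ reads
\[
(y-x)^{c/2}\,\omega\big(A(x)P_{x,y}A'(y)\big)=B(F_x^+A,F_y^-A')+O\big((y-x)^{-1}\big),
\]
uniformly for $A,A'$ in bounded subsets of $\mathcal B$. The left side is unchanged when $x$ and $y$ both increase by $\ell$. Taking $A'=Q^-_{y+\ell}v$, we find
\[
B(F^+_{x+\ell}A,v)=B(F_x^+A,F_y^-Q_{y+\ell}^-v)+O\big((y-x)^{-1}\big).
\]
The matrices $F_y^-Q^-_{y+\ell}$ are bounded, so they converge along some sequence $y\to\infty$. In the limit we obtain $F^+_{x+\ell}=W F_x^+$, where the matrix $W$ does not depend on $x$.

As $F^+_{x+\ell}$ is onto, $W$ is invertible. Its powers $W^j=F^+_{j\ell}Q_0^+$ are bounded for $j\in\mathbb Z$, so it is diagonalisable with eigenvalues of modulus one. Hence $F_x^+A$ is a trigonometric polynomial in $x$, with at most $2^m$ frequencies. The same argument with $x\to-\infty$ applies to $F^-$.

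Finally, $\alpha$ and $U_x$ preserve parity. Therefore $F_0^\pm$ map the odd part of $\mathcal B$ onto the span of the $\beta$ with $\sum_r\pi^r$ odd, and the even part onto the span of the others. The form $B$ pairs the two odd images nondegenerately, and likewise the two even images. Monomials span a dense subspace of $\mathcal B$, so there are monomials $A_1,A_2$ of either parity with $B(F_0^+A_1,F_0^-A_2)\neq0$. The trigonometric polynomial $n\mapsto B(F_0^+A_1,F_n^-A_2)$ is then nonzero, and cannot tend to zero. This proves \eqref{sharp} and completes the proof of Theorem~\ref{thm:corr}.

\medskip
For $p=2$ and $c=R$ the power in \eqref{main} is the $n^{-R/2}$ of \cite{hkm}. We see that it does not depend on isotropy, time reversal, the size of the cell or the order of the zeros. For larger $p$ the functions of the positions in \eqref{main} are universal as well. The amplitudes are not universal, and we have not evaluated them in closed form. They can vanish for a particular operator, which then decays faster, as in some of the topological phases of \cite{jv}.

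Our evolutions have tails smaller than any power, and we do not know whether these can be made exponential. We have not treated Hamiltonians that are not quadratic, or the orthogonal and symplectic classes of \cite{hkm}, which describe chains with a boundary.

\begin{appendices}
\section{The Ising chain and the building blocks}

\begin{table}[htbp]
\centering
\begin{tabular}{cccc}
\hline\hline
Block & Sites per cell & Upward crossings & Downward crossings\\
\hline
Critical Ising chain & $1$ & $0$ & $0$\\
$X(\eta,\kappa)$ & $2$ & $\pm2(\eta+\kappa)$ & $\pm2(\eta-\kappa)$\\
$-\frac12\sigma^3$ & $1$ & none & none\\
\hline
\end{tabular}
\caption{Fermi points of $ih(\theta)$, modulo $2\pi$ and with multiplicity, for the blocks in \eqref{sequence}.}
\label{tab:blocks}
\end{table}

We record the Ising correlators in the form used above. The Cauchy determinant method is classical \cite{pfeuty}, and the Coulomb gas form of correlators along a line goes back to Kadanoff and Ceva \cite{kc}.

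The Hamiltonian is $\frac i2\sum_j\gamma_j\gamma_{j+1}=-\frac12\sum_x(\sigma^3_x+\sigma^1_x\sigma^1_{x+1})$. With respect to the index $j$, the symbol of $ih$ is $-2\sin\phi$. Therefore
\begin{equation}
\Gamma_{jj'}=\frac{2i}{\pi(j'-j)}\quad\text{if }j'-j\text{ is odd},\qquad\Gamma_{jj'}=0\quad\text{otherwise}.
\label{isingcov}
\end{equation}
By Wick's theorem, $\omega(\hat\gamma_T)$ vanishes unless $T$ has equally many even and odd elements. In that case
\begin{equation}
\omega(\hat\gamma_T)=\Big(\frac2\pi\Big)^{|T|/2}\prod_{j<j'\in T}(j'-j)^{(-1)^{j'-j}}.
\label{cauchy}
\end{equation}
Indeed, the Pfaffian and the product are both antisymmetric under relabelling of the points. If the points are listed alternately even and odd, the identity is Cauchy's determinant formula.

Define the even function
\[
G(j)=\frac14\int_0^\infty\Big(e^{-t}-e^{-|j|t}\sech^2\frac t2\Big)\frac{dt}t.
\]
For $j\neq0$, the identities $\log|j|=\int_0^\infty(e^{-t}-e^{-|j|t})\,dt/t$ and $\sech^2=1-\tanh^2$ give
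\begin{equation}
0\leq G(j)-\tfrac14\log|j|\leq\frac1{16j^2}.
\label{gasym}
\end{equation}
Since $e^t+2+e^{-t}=4\cosh^2(t/2)$, the combination $G(j+1)+2G(j)+G(j-1)$ equals $\log|j|$ for $j\neq0$. For $j=0$ it equals
\[
\int_0^\infty\Big(e^{-t}-\frac2{e^t+1}\Big)\frac{dt}t=-2\frac{d}{ds}\Big[(1-2^{1-s})\zeta(s)\Big]_{s=0}=\log\frac2\pi.
\]

Place at the edges of $T$ the charges
\begin{equation}
q_j=(-1)^j\big(1_T(j)-1_T(j-1)\big).
\label{charges}
\end{equation}
With $\tau_j=(-1)^j1_T(j)$ we have $q_j=\tau_j+\tau_{j-1}$. The logarithm of \eqref{cauchy} is $\frac12\sum\tau_j\tau_{j'}$ times the above combination evaluated at $j-j'$. Hence, exactly,
\begin{equation}
\omega(\hat\gamma_T)=\exp\Big(\frac12\sum_{j,j'}q_jq_{j'}G(j-j')\Big)\quad\text{if }\sum_jq_j=0,
\label{gas}
\end{equation}
and $\omega(\hat\gamma_T)=0$ otherwise.

We also need a bound for a cluster which is not neutral. Let $q$ be a finitely supported integer sequence with odd sum $2\beta$, and put $\mu=\max(1,\sum|q_jq_{j'}|\,|j-j'|)$. The function $\Psi(t)=\sum q_jq_{j'}e^{-|j-j'|t}$ is nonnegative, because $e^{-|j|t}$ is positive definite. It is also at least $4\beta^2-\mu t$. We have
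\[
4\sum_{j,j'}q_jq_{j'}G(j-j')=\int_0^\infty\Big(4\beta^2e^{-t}-\Psi(t)\sech^2\frac t2\Big)\frac{dt}t.
\]
Since $e^{-t}\leq\sech^2(t/2)\leq1$, the range $t\leq1/\mu$ contributes at most $1$. The remaining range contributes at most $4\beta^2(1+\log\mu)$. As $4\beta^2\geq1$, we conclude that
\begin{equation}
\frac12\sum_{j,j'}q_jq_{j'}G(j-j')\leq\frac{\beta^2}2(2+\log\mu).
\label{self}
\end{equation}
\end{appendices}

\begin{thebibliography}{99}
\bibitem{lsm} E. Lieb, T. Schultz and D. Mattis, Two soluble models of an antiferromagnetic chain, Ann. Phys. 16 (1961) 407.
\bibitem{hkm} J. Hutchinson, J. P. Keating and F. Mezzadri, Random matrix theory and critical phenomena in quantum spin chains, arXiv:1503.05732.
\bibitem{dik} P. Deift, A. Its and I. Krasovsky, Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher--Hartwig singularities, Ann. of Math. 174 (2011) 1243.
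\bibitem{hj} J. Hutchinson and N. G. Jones, Fisher--Hartwig determinants, conformal field theory and universality in generalised XX models, arXiv:1603.05612.
\bibitem{jv} N. G. Jones and R. Verresen, Asymptotic correlations in gapped and critical topological phases of 1D quantum systems, arXiv:1805.06904.
\bibitem{bev} E. Basor, T. Ehrhardt and J. A. Virtanen, Asymptotics of block Toeplitz determinants with piecewise continuous symbols, Comm. Pure Appl. Math. 78 (2025).
\bibitem{kkmt} N. Kitanine, K. K. Kozlowski, J. M. Maillet and V. Terras, Long-distance asymptotic behaviour of multi-point correlation functions in massless quantum models, arXiv:1312.5089.
\bibitem{cgw} X. Chen, Z.-C. Gu and X.-G. Wen, Local unitary transformation, long-range quantum entanglement, wave function renormalization, and topological order, Phys. Rev. B 82 (2010) 155138.
\bibitem{bmns} S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Automorphic equivalence within gapped phases of quantum lattice systems, arXiv:1102.0842.
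\bibitem{ksy} A. Kapustin, N. Sopenko and B. Yang, A classification of phases of bosonic quantum lattice systems in one dimension, arXiv:2012.15491.
\bibitem{vjp} R. Verresen, N. G. Jones and F. Pollmann, Topology and edge modes in quantum critical chains, arXiv:1709.03508.
\bibitem{hae} J. Haegeman, B. Swingle, M. Walter, J. Cotler, G. Evenbly and V. B. Scholz, Rigorous free fermion entanglement renormalization from wavelet theory, arXiv:1707.06243.
\bibitem{wpp} S. L. Wong, K. C. Pang and H. C. Po, Zipper entanglement renormalization for free fermions, arXiv:2206.11761.
\bibitem{evans} D. E. Evans, Critical Ising and Temperley--Lieb--Jones states: cone Haag duality and the trivial algebra object, arXiv:2611.27892.
\bibitem{kato} T. Kato, Perturbation Theory for Linear Operators, Springer, Chapter II, \S6.
\bibitem{nsy} B. Nachtergaele, R. Sims and A. Young, Lieb--Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems, Contemp. Math. 717 (2018) 93.
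\bibitem{kitaev} A. Kitaev, Anyons in an exactly solved model and beyond, Ann. Phys. 321 (2006) 2, Appendix C.
\bibitem{sie} K. Van Acoleyen, M. Mari\"en and F. Verstraete, Entanglement rates and area laws, arXiv:1304.5931; M. Mari\"en, K. M. R. Audenaert, K. Van Acoleyen and F. Verstraete, Entanglement rates and the stability of the area law for the entanglement entropy, arXiv:1411.0680.
\bibitem{pfeuty} P. Pfeuty, The one-dimensional Ising model with a transverse field, Ann. Phys. 57 (1970) 79.
\bibitem{kc} L. P. Kadanoff and H. Ceva, Determination of an operator algebra for the two-dimensional Ising model, Phys. Rev. B 3 (1971) 3918.
\end{thebibliography}

\end{document}
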